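\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\A{{\mathcal A}}
\def\cS{{\mathcal S}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\bfc{{\mathbf c}}
\def\bfd{{\mathbf d}}
\def\bfy{{\mathbf y}}
\def\bfnu{{\boldsymbol \nu}}
\def\eps{\varepsilon}
\def\grm{{\mathfrak m}}
\def\grM{{\mathfrak M}}

\begin{document}
\title{Waring's problem over multiplicative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a set of positive integers is closed under multiplication and is an additive basis of order $h$, then its $k$-th powers form a basis of order bounded in terms of $h$ and $k$. This follows from a local--global principle: a multiplicatively closed set is a basis if and only if every residue class modulo $q$ contains a sum of boundedly many of its elements of size polynomial in $q$. Under a counting hypothesis which admits arbitrarily small exponents of growth, we prove that $O(k\log k)$ variables suffice beyond those required by congruences.
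\end{abstract}
\maketitle

\section{Introduction}

Hilbert \cite{Hil} proved that for each $k$ the $k$-th powers form an additive basis. One may ask whether this remains true when the variables are confined to a set $\A\subset\N$, that is, whether all large $n$ have a representation
\begin{equation}\label{war}
n=x_1^k+\dots+x_s^k,\qquad x_i\in\A,
\end{equation}
with $s$ bounded. Let $G_\A(k)$ be the least number such that every large $n$ has such a representation with $s\leq G_\A(k)$, and put $G_\A(k)=\infty$ if there is none. We call $\A$ a \emph{basis} when $G_\A(1)<\infty$, and we write $\A(X)=|\A\cap[1,X]|$.

Pliego \cite{Pli} raised the problem of bounding $G_\A(k)$ uniformly over families of sparse sets. He expressed the hope that a bound depending only on $k$ and $\alpha$ holds for all sets that satisfy $\A(X)\gg X^{\alpha}$ and are well distributed in arithmetic progressions, and he studied the case of sums of $O(l)$ positive $l$-th powers. His conjecture for that family now follows from the bound $G_\N(l)\ll l$ of Chow and Dietmann \cite{CD}. The general principle, however, needs some further structure. The integers $x\geq 2$ with $\|\sqrt2x^k\|\leq 1/\log x$ are numerous and well distributed, and yet their $k$-th powers are not a basis (see Section \ref{sec9}). Nor is it enough to assume that $\A$ is itself a basis. Deshouillers, Erd\H os and S\'ark\"ozy \cite{DES} found a basis whose squares are not a basis, and Deshouillers and Fouvry \cite{DF} showed that the set of $k$ with $G_\A(k)<\infty$ can be prescribed at will.

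We prove that closure under multiplication removes these phenomena. By a \emph{semigroup} we mean a non-empty set $\A\subset\N$ such that $xy\in\A$ whenever $x,y\in\A$. It need not contain $1$, nor the divisors of its elements. Our main theorem reduces to that of Hilbert when $\A=\N$.

\begin{thm}\label{thm1}
For all $h,k\in\N$ there is a number $s(h,k)$ such that every semigroup $\A$ with $G_\A(1)\leq h$ satisfies $G_\A(k)\leq s(h,k)$.
\end{thm}

The $k$-th powers of the elements of a semigroup belong to it, so $G_\A(1)\leq G_\A(k)$. Thus $G_\A(k)$ is finite either for all $k$ or for none. Which alternative holds is decided by congruences. Say that $\A$ satisfies the condition $\mathrm L(h,\Lambda)$ if, for every large $q$, each residue class modulo $q$ contains a sum of at most $h$ elements of $\A\cap[1,q^{\Lambda}]$.

\begin{thm}\label{thm2}
A semigroup $\A$ is a basis if and only if it satisfies $\mathrm L(h,\Lambda)$ for some $h,\Lambda\in\N$. In that case $G_\A(k)$ is bounded in terms of $h$, $\Lambda$ and $k$.
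\end{thm}

Every class modulo $q$ meets $[q,2q)$, so a set with $G_\A(1)\leq h$ satisfies $\mathrm L(h,2)$. Hence the condition is necessary, and Theorem \ref{thm1} is a consequence of Theorem \ref{thm2}. The bound on the size of the summands cannot be dropped. For each $\alpha<1$ we construct in Section \ref{sec9} a semigroup with $\A(X)\gg X^\alpha$ which meets every residue class to every modulus and is not a basis.

We turn to the dependence on $k$. Let $\Gamma_\A(k)$ be the least number such that, for every $q$, each class modulo $q$ contains a sum of at most $\Gamma_\A(k)$ $k$-th powers of elements of $\A$. Plainly $\Gamma_\A(k)\leq G_\A(k)$.

\begin{thm}\label{thm3}
Let $0<\alpha\leq 1$, and let $\A$ be a semigroup such that, for all large $X$,
\begin{equation}\label{cop}
\big|\{x\in\A:\ x\leq X,\ (x,q)=1\}\big|\geq X^{\alpha}\qquad(1\leq q\leq X^{\alpha}).
\end{equation}
Then for every $k\in\N$ the number $G_\A(k)$ is finite, and
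$$G_\A(k)\leq\Gamma_\A(k)+C(\alpha)\,k\log 2k,$$
where $C(\alpha)$ depends only on $\alpha$.
\end{thm}

The hypothesis involves no equidistribution. It holds, for example, when $\A$ is generated by pairwise coprime integers of which $\gg X^{\alpha'}$ lie below $X$, with $\alpha'>\alpha$. It also holds, with $\alpha=1/(3\Lambda)$, if for all large $q$ each class modulo $q$ contains an element of $\A\cap[1,q^\Lambda]$. To see this, consider the classes $1+qi$ modulo $q\lceil X^\alpha\rceil$. In the latter case the classical local theory \cite[\S2.6]{Vau} gives $\Gamma_\A(k)\leq 4k$, whence
$$G_\A(k)\ll_\Lambda k\log 2k.$$
This establishes, for semigroups, the uniform bound that Pliego hoped for. Since $G_\A(k)\geq k$ by counting, it is sharp in $k$ apart from the logarithm. For $\A=\N$ the order $k\log k$ was the best known from the time of Vinogradov (see \cite{BW}) until the work of Chow and Dietmann. Their removal of the logarithm uses Weyl's inequality over a full interval, for which we have no adequate substitute. We also make no attempt to compute $C(\alpha)$.

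All three theorems rest on the following result, which assumes nothing but growth. The \emph{span} of a finite arithmetic progression is the difference between its last and first terms.

\begin{thm}\label{thm4}
Let $0<\alpha\leq 1$ and $0<\rho\leq 1/2$, and let $\A$ be a semigroup with $\A(X)\geq X^\alpha$ for all large $X$. For each $k\in\N$ there is an integer $s\ll_{\alpha,\rho}k\log 2k$ such that, for all large $N$, the integers $n\leq N$ of the shape \eqref{war} contain an arithmetic progression with difference at most $N^\rho$ and span $\gg N$.
\end{thm}

Earlier treatments of \eqref{war} over sparse sets have mostly concerned random sets, as in work of Vu \cite{Vu} and Wooley \cite{Woo2}, or sets whose distribution in residue classes is well understood. Examples of the second kind are friable numbers, studied by Drappeau and Shao \cite{DS}, and integers with restricted digits, studied by Green \cite{Gre}. Biggs and Brandes \cite{BB} give a general version of the circle method which takes such information, together with mean value and Weyl estimates, as hypotheses. An arbitrary semigroup offers no asymptotic formula on the major arcs, and its large elements may all share a large divisor. Semigroups of polynomial growth have been considered in ergodic theory by Einsiedler and Fish \cite{EF}, who proved a measure rigidity theorem for their action on the circle.

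The paper is arranged as follows. In Section \ref{sec2} we find in $\A$ a dilate of a set of products with factors at every scale. Section \ref{sec3} treats exponential sums modulo $q$ by means of a sum-product theorem of Bourgain \cite{Bou}, which is the only deep result that we quote. In Section \ref{sec4} we deduce a mean value estimate. The extraction of a common factor used there goes back to Davenport, Vaughan \cite{Vau2} and Wooley \cite{Woo1}, and we follow its formulation in terms of the fibres of $\theta\mapsto m^k\theta$ due to Chow and Dietmann \cite{CD} and Davidson \cite{Dav}. Vinogradov's bilinear method then gives the minor arc estimate of Section \ref{sec5}. In Section \ref{sec6} we avoid evaluating the major arcs by comparing the numbers of representations of nearby integers, and we obtain Theorem \ref{thm4}. Section \ref{sec7} transfers local solubility from $\A$ to its $k$-th powers with the help of a generic polynomial, and completes the proof of Theorems \ref{thm1} and \ref{thm2}. Theorem \ref{thm3} is proved in Section \ref{sec8}, and Section \ref{sec9} contains the two examples.

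Throughout, $e(z)=e^{2\pi iz}$, and $\|z\|$ is the distance from $z$ to the nearest integer. We write $\tau_L$ for the $L$-fold divisor function, $\tau=\tau_2$, and $\omega(n)$ for the number of primes dividing $n$. We often use the bounds $\tau_L(n)\ll n^\eps$ and $C^{\omega(n)}\ll n^\eps$, and the fact that a unit modulo $d$ has at most $2k^{\omega(d)}$ $k$-th roots. Probability and expectation are denoted by $\PP$ and $\E$. A sum of at most $s$ terms may be empty. Unless a subscript indicates otherwise, implicit constants and the meaning of ``large'' may depend on $\A$, $k$ and other fixed parameters.

For numbers $Y_i$ indexed by a finite set $I$ we put $Y_I=\prod_{i\in I}Y_i$. If $1\leq Y_i\leq\Delta$ for all $i$ and $1\leq Z\leq Y_I$, then by adjoining indices one at a time we find $J,J'\subset I$ with
\begin{equation}\label{sel}
Z/\Delta\leq Y_J\leq Z\leq Y_{J'}\leq Z\Delta.
\end{equation}

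\section{The generating function}\label{sec2}

We fix $0<\alpha\leq 1$ and $k\in\N$, and put
$$\gamma=\alpha/8,\qquad K=\gamma^{-3}.$$
We first show that any large set contains a dilate of a set in which no divisor is too popular.

\begin{lem}\label{lem21}
Let $Z$ be large in terms of $\alpha$, and let $\mathcal C\subset[1,Z]$ be a set of at least $Z^\alpha$ integers. Then there are $b\in\N$, a real number $Y\in[Z^{2\gamma},Z]$ and a non-empty set $\cS\subset\N$ with $b\cS\subset\mathcal C$ such that
\begin{itemize}
\item[(S1)] $\cS\subset[Y(1-1/\log Y),Y]$;
\item[(S2)] $|\cS\cap d\Z|\leq d^{-2\gamma}|\cS|$ for all $d\in\N$;
\item[(S3)] no prime $p\leq\log Y$ divides an element of $\cS$.
\end{itemize}
\end{lem}

\begin{proof}
There are $o(\log Z)$ primes up to $\log Z$, so only $Z^{o(1)}$ integers up to $Z$ are composed of them. Also, $[1,Z]$ is covered by $O(\log^2Z)$ intervals $[Y'(1-1/\log Z),Y']$ with $Y'\leq Z$. By the pigeonhole principle there are $b'\in\N$ and a set $\cS'$ in one such interval, with $b'\cS'\subset\mathcal C$ and $|\cS'|\geq Z^{4\gamma}$, whose elements have no prime factor up to $\log Z$.

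Choose $b''\in\N$ to maximise $(b'')^{2\gamma}|\cS'\cap b''\Z|$. Put $\cS=\{x:b''x\in\cS'\}$, $b=b'b''$ and $Y=Y'/b''$. Comparing $b''$ with $b''d$ gives (S2). Comparing it with $1$ gives $Y\geq|\cS|\geq Z^{-2\gamma}|\cS'|\geq Z^{2\gamma}$. Since $Y\leq Z$, we also have (S1) and (S3).
\end{proof}

A \emph{chain} in a semigroup $\A$ is a sequence of triples $(b_j,Y_j,\cS_j)_{j\geq1}$, each satisfying (S1)--(S3), such that $Y_1\geq 3$ and
\begin{equation}\label{chain}
b_j\cS_j\subset\A,\qquad b_j\leq Y_j^K,\qquad Y_j^2\leq Y_{j+1}\leq Y_j^K.
\end{equation}
We call the $b_j$ the \emph{multipliers} of the chain.

\begin{lem}\label{lem22}
If $\A(X)\geq X^\alpha$ for all large $X$, then there is a chain in $\A$. If \eqref{cop} holds, there are two chains in $\A$ such that every multiplier of the first is coprime to every multiplier of the second.
\end{lem}

\begin{proof}
Take $Z_1$ large and $Z_{j+1}=Z_j^{1/\gamma}$, and apply Lemma \ref{lem21} to $\A\cap[1,Z_j]$. Since $Z_j^{2\gamma}\leq Y_j\leq Z_j$ and $b_j\leq Z_j$, the resulting sequence satisfies \eqref{chain}, and so do its subsequences of odd and of even index. Moreover $b_1\cdots b_j\leq Z_j^2\leq Z_{j+1}^\alpha$. Under \eqref{cop} we may therefore, at step $j+1$, apply Lemma \ref{lem21} to the elements coprime to $b_1\cdots b_j$. The multipliers are then pairwise coprime, and we take the two subsequences.
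\end{proof}

\begin{lem}\label{lem23}
Fix a chain in $\A$ and a number $0<\eta<1$. There is a constant $C_0\geq 1$ with the following property. For every large $P$ there are finitely many independent random positive integers $x_i$ $(i\in\mathcal I)$, real numbers $Y_i\geq1$, and a product $B$ of multipliers, such that with $X=Y_{\mathcal I}$ one has
\begin{itemize}
\item[(F1)] $Y_I/2\leq x_I\leq Y_I$ for all $I\subset\mathcal I$;
\item[(F2)] $\PP(d\mid x_I)\leq C_0d^{-\gamma}$ for all $I\subset\mathcal I$ and $d\in\N$;
\item[(F3)] $Y_i\leq X^\eta$ for all $i$, and whenever $C_0\leq Z\leq X$, the product of those $Y_i$ which do not exceed $Z^\eta$ is at least $Z$;
\item[(F4)] $Bx_{\mathcal I}$ always lies in $\A$, and $P/C_0\leq BX\leq P$ and $B\leq X^K$.
\end{itemize}
\end{lem}

\begin{proof}
Write the chain as $(b_j,U_j,\cS_j)$, and put $W_j=b_jU_j$ and $L=\lceil K/\eta\rceil$. After deleting initial terms we may suppose that $\log U_1\geq12K^2L$. By \eqref{chain} we have $\log W_{j+1}\leq2K^2\log W_j$.

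Let $J$ be maximal with $(W_1\cdots W_J)^L\leq P$. Begin with $a_1=\dots=a_J=L$, and increase $a_J,a_{J-1},\dots,a_1$ in turn as far as the condition $\prod W_j^{a_j}\leq P$ allows. At the end we have
$$L\leq a_j\leq3K^2L,\qquad P/W_1<\prod_{j\leq J}W_j^{a_j}\leq P.$$
For each $j\leq J$ take $a_j$ variables $x_i$ uniformly distributed on $\cS_j$, with $Y_i=U_j$, and put $B=\prod b_j^{a_j}$. Then (F4) holds, because $\A$ is a semigroup. Also (F1) follows from (S1), since $\sum a_j/\log U_j\leq1/2$.

We have $U_J^L\leq X$, which gives the first part of (F3). The second is clear if $Z^\eta\geq U_J$. Otherwise, provided that $C_0\geq U_1^{1/\eta}$, there is $j<J$ with $U_j\leq Z^\eta<U_{j+1}$, and then $U_j^L\geq Z^{\eta L/K}\geq Z$.

If $d\mid x_I$, then $d=\prod_{i\in I}d_i$ with $d_i\mid x_i$. For a given factorisation this has probability at most $d^{-2\gamma}$, by (S2). By (S3) and \eqref{chain}, a prime $p$ can divide $x_i$ for only $n_p\ll\log p$ indices $i$. The number of ways to distribute $p^\nu$ among these is the coefficient of $z^\nu$ in $(1-z)^{-n_p}$, and so is at most $p^{\nu\gamma/2}(1-p^{-\gamma/2})^{-n_p}$. The last factor is at most $2$ for large $p$. Hence only $O(d^{\gamma/2}2^{\omega(d)})=O(d^\gamma)$ factorisations can occur, and (F2) follows.
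\end{proof}

Our generating function is
\begin{equation}\label{F}
F(\theta)=\E\,e(\theta x_{\mathcal I}^k).
\end{equation}
It omits the factor $B$, which will reappear in the difference of the progressions that we construct.

\section{Exponential sums modulo $q$}\label{sec3}

We quote the multilinear estimate of Bourgain \cite{Bou} for arbitrary moduli.

\begin{lem}[Bourgain]\label{lem31}
For each $\beta>0$ there are $n\in\N$ and $\eps_0,\sigma>0$ with the following property. Let $q$ be large in terms of $\beta$, and suppose that $A_1,\dots,A_n\subset\Z/q\Z$ satisfy
$$\big|\{z\in A_j:\ z\equiv\xi\ (\mathrm{mod}\ d)\}\big|<d^{-\beta}|A_j|$$
for all $j$ and $\xi$, and all $d\mid q$ with $d>q^{\eps_0}$. Then whenever $(a,q)=1$ one has
$$\Big|\sum_{z_1\in A_1}\cdots\sum_{z_n\in A_n}e(az_1\cdots z_n/q)\Big|\leq q^{-\sigma}|A_1|\cdots|A_n|.$$
\end{lem}

We need a version for measures.

\begin{lem}\label{lem32}
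For each $\beta>0$ there are $n\in\N$ and $\eps_0,\sigma>0$ with the following property. Let $q$ be large in terms of $\beta$, and let $\mu_1,\dots,\mu_n$ be non-negative measures on $\Z/q\Z$ of mass at most $1$. Suppose that whenever $d\mid q$ and $d>q^{\eps_0}$, each $\mu_j$ gives mass at most $d^{-\beta}$ to every class modulo $d$. Then whenever $(a,q)=1$ one has
$$\Big|\sum_{z_1,\dots,z_n}\mu_1(z_1)\cdots\mu_n(z_n)e(az_1\cdots z_n/q)\Big|\leq q^{-\sigma}.$$
\end{lem}

\begin{proof}
Take $n$ and $\eps_0$ from Lemma \ref{lem31} with $\beta/2$ in place of $\beta$. For $\mu=\mu_j$ write $\mu=\int_0^1 1_{A(t)}\,dt$, where $A(t)=\{z:\mu(z)>t\}$. If $t|A(t)|\geq q^{-\eps_0\beta/2}$, then a class modulo $d$ as above contains at most $d^{-\beta}/t<d^{-\beta/2}|A(t)|$ elements of $A(t)$. The other values of $t$ contribute to $\mu$ a mass of at most
$$\int_0^{q^{-2}}q\,dt+\int_{q^{-2}}^1q^{-\eps_0\beta/2}\,\frac{dt}t=q^{-1}+2q^{-\eps_0\beta/2}\log q.$$
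We discard this part of each $\mu_j$ and apply Lemma \ref{lem31} to the remaining level sets. The result follows with a smaller value of $\sigma$.
\end{proof}

A \emph{weight of size} $Y\geq1$ is a function $\nu:\N\to[0,\infty)$ supported in $[Y/2,Y]$ such that
$$\sum_{x\equiv0\ (\mathrm{mod}\ d)}\nu(x)\leq d^{-\gamma}\qquad(d\in\N).$$
In particular its mass is at most $1$, and $\nu(x)\leq2Y^{-\gamma}$ for all $x$. Given weights $\bfnu=(\nu_1,\dots,\nu_L)$ of sizes $Y_1,\dots,Y_L$, we call $Y_1\cdots Y_L$ their \emph{total size} and put
$$f(\theta;\bfnu)=\sum_{x_1,\dots,x_L}\nu_1(x_1)\cdots\nu_L(x_L)\,e\big(\theta(x_1\cdots x_L)^k\big).$$
Implicit constants in estimates for this sum may depend on $L$, but not otherwise on the weights. The point of the next lemma is that $r$ and $\kappa$ are independent of $k$.

\begin{lem}\label{lem33}
There are $r\in\N$ and $0<\kappa\leq1/4$, depending only on $\alpha$, such that for each $\eps>0$ there is $\eta>0$ with the following property. Let $\bfnu$ have total size $X$ and sizes $Y_i\leq X^\eta$, and suppose that each $\nu_i$ is supported on integers coprime to $q$, where $q\leq X^{2\kappa}$. Then, uniformly for real $\theta$,
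$$\sum_{a=1}^q|f(\theta+a/q;\bfnu)|^{2r}\ll X^\eps.$$
\end{lem}

\begin{proof}
Take $n,\eps_0,\sigma$ from Lemma \ref{lem32} with $\beta=\gamma/2$, and put $r=\lceil1/\sigma\rceil$, $\kappa=1/(4n)$ and $\eta=\min(2\kappa,\eps\eps_0/8)$. We may suppose that $X$ is large. By orthogonality and the non-negativity of the weights, the sum is largest when $\theta=0$, and it then equals
$$\sum_{q_1\mid q}\ \sum_{\substack{a=1\\(a,q_1)=1}}^{q_1}|f(a/q_1;\bfnu)|^{2r}.$$
The inner sum is at most $q_1$. It therefore suffices to prove that $|f(a/q_1;\bfnu)|\leq q_1^{-\sigma}$ when $q_1>X^{\eps/2}$, for then the whole is at most $\tau(q)X^{\eps/2}$.

By \eqref{sel} there are disjoint sets of indices $J_1,\dots,J_n$ with $X^{2\kappa}\leq Y_{J_j}\leq X^{4\kappa}$. Fix the variables outside these sets, which multiplies $a$ by a unit. Let $\mu_j$ be the image of $\prod_{i\in J_j}\nu_i$ under the map sending $(x_i)$ to $x_{J_j}^k$ modulo $q_1$.

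Suppose that $d\mid q_1$ and $d>q_1^{\eps_0}$. Then $X^\eta\leq d^{1/4}$, so there is $J\subset J_j$ with $d^{3/4}\leq Y_J\leq d$. Once the variables indexed by $J_j\setminus J$ are fixed, a congruence $x_{J_j}^k\equiv\xi\pmod d$ leaves at most $2k^{\omega(d)}$ possible values for the integer $x_J\leq d$. Each value $x$ has mass $O(\tau_L(x)d^{-3\gamma/4})$. Hence $\mu_j$ gives mass at most $d^{-\gamma/2}$ to every class modulo $d$, and Lemma \ref{lem32} completes the proof.
\end{proof}

\section{Mean value estimate}\label{sec4}

With $r$ and $\kappa$ as in Lemma \ref{lem33}, define for integers $t\geq0$
$$s_t=\lceil(2k+4)/\gamma\rceil+2rt,\qquad\delta_t=\Big(1-\frac\kappa{2k}\Big)^t.$$

\begin{prop}\label{prop41}
For each $t\geq0$ and $\eps>0$ there is $\eta=\eta(\alpha,k,t,\eps)>0$ with the following property. If $Z\geq1$, and $\bfnu$ has total size $X\leq Z$ and sizes $Y_i\leq Z^\eta$, then
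$$\int_0^1|f(\theta;\bfnu)|^{s_t}\,d\theta\ll Z^\eps X^{-k(1-\delta_t)}.$$
\end{prop}

\begin{proof}
The case $t=0$ is trivial. Let $t\geq1$, assume the result for $t-1$, and write $s=s_t$ and $f(\theta)=f(\theta;\bfnu)$. We may suppose that $Z$ is large.

We begin by reducing to points at which no sub-sum defined by divisibility is dominant, in the manner of the broad--narrow decomposition of Bourgain and Guth \cite{BG}. For $\bfd\in\N^L$ write $d=d_1\cdots d_L$, and let $f_\bfd$ be the part of $f$ in which $d_i\mid x_i$ for all $i$. It vanishes unless $d_i\leq Y_i$ for all $i$. In that case $\nu_i^\bfd(x)=d_i^\gamma\nu_i(d_ix)$ is a weight of size $Y_i/d_i$, and
$$f_\bfd(\theta)=d^{-\gamma}f(d^k\theta;\bfnu^\bfd).$$
Call $\theta$ \emph{broad} for $\bfnu$ if $|f_\bfd(\theta)|\leq d^{-\gamma/2}|f(\theta)|$ for all $\bfd$, and let $I^*(\bfnu)$ be the integral of $|f|^s$ over the broad points of $[0,1)$.

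Given any $\theta$, choose $\bfd$ with $d_i\leq Y_i$ to maximise $d^{\gamma/2}|f_\bfd(\theta)|$. Then $d^k\theta$ is broad for $\bfnu^\bfd$, and $|f(\theta)|\leq d^{-\gamma/2}|f(d^k\theta;\bfnu^\bfd)|$. Consequently
$$\int_0^1|f(\theta)|^s\,d\theta\leq\sum_\bfd d^{-\gamma s/2}I^*(\bfnu^\bfd).$$
Now $\bfnu^\bfd$ satisfies the hypotheses of the proposition with total size $X/d$, and $\sum_\bfd d^{k-\gamma s/2}\leq\zeta(2)^L$. It is therefore enough to show, for all $\bfnu$ as in the statement, that
\begin{equation}\label{broad}
I^*(\bfnu)\ll Z^\eps X^{-k(1-\delta_t)}.
\end{equation}

This is trivial when $X\leq Z^{\eps/k}$, so suppose that $X>Z^{\eps/k}$, and put $\eps_1=\eps/(2r+2k+2)$. If $\eta$ is small enough, then \eqref{sel} gives a set $T$ of indices such that $M=Y_T$ satisfies
$$X^{\kappa/(2k)}\leq M\leq X^{\kappa/k}.$$
Let $g$ be the sum formed from the weights with $i\notin T$. Then $f(\theta)=\sum_m\lambda(m)g(m^k\theta)$, where $\lambda\geq0$ has mass at most $1$ and is supported in $[2^{-L}M,M]$. H\"older's inequality gives
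\begin{equation}\label{jen}
|f(\theta)|^s\leq\sum_m\lambda(m)|g(m^k\theta)|^{s-2r}|f(\theta)|^{2r}.
\end{equation}

Fix $m$. For a tuple $\bfd$ composed of primes dividing $m$, let $h_\bfd$ be the part of $f_\bfd$ in which $(x_i/d_i,m)=1$ for all $i$. Then $f=\sum h_\bfd$, the sum being over such tuples with $d_i\leq Y_i$. For any $\xi>0$ the number of these tuples is at most
$$Z^\xi\prod_{p\mid m}(1-p^{-\xi})^{-L}\ll Z^{2\xi}.$$
By inclusion--exclusion, $h_\bfd$ is a signed sum of $2^{L\omega(m)}\ll Z^\xi$ functions $f_\bfc$ with $d_i\mid c_i$. At a broad point we thus have $h_\bfd(\theta)\ll Z^\xi d^{-\gamma/2}|f(\theta)|$. Taking $\xi$ small, we see that the terms with $d>Z^{\eps_1}$ contribute at most $|f(\theta)|/2$, and so
\begin{equation}\label{small}
|f(\theta)|\leq2\sum_{d\leq Z^{\eps_1}}|h_\bfd(\theta)|\qquad(\theta\text{ broad}).
\end{equation}
This sum has $O(Z^{\eps_1})$ terms.

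For each of them, $h_\bfd(\theta)=d^{-\gamma}f(d^k\theta;\bfnu')$, where $\bfnu'$ is the restriction of $\bfnu^\bfd$ to integers coprime to $m$. Its total size is $X/d\geq X^{1/2}$. Thus $q=m^k$ satisfies $q\leq(X/d)^{2\kappa}$, and the sizes of the weights are at most $(X/d)^{2k\eta/\eps}$. As $a$ runs modulo $q$, the fraction $d^ka/q$ runs $(d^k,q)$ times through the multiples of $(d^k,q)/q$ modulo $1$. For $\eta$ small enough, Lemma \ref{lem33} with modulus $q/(d^k,q)$ therefore gives
\begin{equation}\label{fib}
\sum_{a=0}^{q-1}\Big|h_\bfd\Big(\frac{\beta+a}q\Big)\Big|^{2r}\ll d^kZ^{\eps_1}\leq Z^{(k+1)\eps_1}
\end{equation}
uniformly in $\beta$.

Integrate \eqref{jen} over the broad points, insert \eqref{small}, and substitute $\theta=(\beta+a)/q$ with $0\leq\beta<1$, so that $g(m^k\theta)=g(\beta)$. By \eqref{fib} and the inductive hypothesis,
\begin{align*}
I^*(\bfnu)&\ll Z^{(2r+k+1)\eps_1}M^{-k}\int_0^1|g(\beta)|^{s_{t-1}}\,d\beta\\
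&\ll Z^{(2r+k+2)\eps_1}X^{-k}(X/M)^{k\delta_{t-1}}.
\end{align*}
Since $X/M\leq X^{1-\kappa/(2k)}$, this proves \eqref{broad}.
\end{proof}

\begin{cor}\label{cor42}
There is $C_1=C_1(\alpha)$ such that for each $0<\delta\leq1/2$ there is $\eta_1=\eta_1(\alpha,k,\delta)>0$ with the following property. In the setting of Lemma \ref{lem23}, let $I\subset\mathcal I$ satisfy $Y_i\leq Y_I^{\eta_1}$ for all $i\in I$. Then for $s\geq C_1k\log(1/\delta)$ one has
$$\int_0^1|\E\,e(\theta x_I^k)|^s\,d\theta\ll Y_I^{-k(1-\delta)}.$$
\end{cor}

\begin{proof}
Partition $I$ into at most $1+1/\eta_1$ blocks $J$ with $Y_J\leq Y_I^{2\eta_1}$. By (F1) and (F2), the distribution of $x_J$, divided by $C_0$, is a weight of size $Y_J$. Apply Proposition \ref{prop41} with $Z=Y_I$, $\eps=\delta/2$ and $t=\lceil(2k/\kappa)\log(2/\delta)\rceil$. Then $\delta_t\leq\delta/2$ and $s_t\ll_\alpha k\log(1/\delta)$. The bound persists for larger $s$, since $|\E\,e(\theta x_I^k)|\leq1$.
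\end{proof}

\section{Minor arc estimate}\label{sec5}

Fix a chain in $\A$. We apply Lemma \ref{lem23} with $\eta\leq1/(144k)$ so small that $2k\eta\leq\eta_1(\alpha,k,\delta)$ for each of the values $\delta=\gamma/40$, $\gamma/(40k)$ and $1/(2k)$. From now on $X$ has the meaning given in that lemma, and $F$ is the function \eqref{F}. Define the height of $\theta$ by
$$H(\theta)=\min_{q\in\N,\ a\in\Z}\big(q+X^k|q\theta-a|\big).$$
Dirichlet's theorem gives $H(\theta)\leq2X^{k/2}$. For $Q\geq1$ let $\grM(Q)$ be the set of $\theta\in[0,1)$ with $H(\theta)\leq Q$, and put $\grm(Q)=[0,1)\setminus\grM(Q)$. The measure of $\grM(Q)$ is at most $2Q^2X^{-k}$.

It is essential that the first bound below has no factor $X^\eps$. This is why we arranged for factors at every scale.

\begin{prop}\label{prop51}
There is $c=c(\alpha)>0$ such that
$$F(\theta)\ll\begin{cases}H(\theta)^{-c/k},&\text{when }H(\theta)\leq X,\\ X^{-c/(k\log2k)},&\text{when }H(\theta)>X.\end{cases}$$
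\end{prop}

\begin{proof}
We may suppose that $H=H(\theta)$ is large. Choose $q$ and $a$ attaining the minimum, and write $\theta=a/q+\beta$ and $\lambda=X^k|\beta|$, so that $H=q(1+\lambda)$. Put $H_0=\min(H,X)$ and $Z=\min(H^2,X)$. Then
$$H_0\leq Z\leq H_0^2,\qquad H\leq H_0^k,\qquad H^{3/(2k)}\leq3Z^{3/4}.$$
By (F3) and \eqref{sel} there are disjoint sets $I,J$ of indices with $Y_i\leq Z^\eta$ such that $V=Y_I$ and $U=Y_J$ satisfy
\begin{equation}\label{UV}
H^{3/2}\leq V^k\leq H^2,\qquad H_0^{1/9}\leq U\leq H_0^{1/8}.
\end{equation}
Since $Z^\eta\leq H^{2\eta}\leq V^{2k\eta}$, Corollary \ref{cor42} applies to $g(\phi)=\E\,e(\phi x_I^k)$. Put $u=x_J$, and let $w$ be the product of the variables outside $I\cup J$. Then
$$F(\theta)=\E\,g(\theta w^ku^k).$$
Call $(w,u)$ \emph{good} if $(q,wu)\leq H^{1/(4k)}$. By (F2), the probability that it is not good is
\begin{equation}\label{bad}
\ll\tau(q)H^{-\gamma/(4k)}\ll H^{-\gamma/(5k)}.
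\end{equation}

Fix $w$ and an arc of length $V^{-k}$ in $\mathbb R/\Z$. We claim that there are $O(k^{\omega(q)})$ values of $u$ for which $(w,u)$ is good and $\theta w^ku^k$ lies in the arc. Let $u_1,u_2$ be two of them, and put $\Delta=w^k(u_1^k-u_2^k)$. Then $\|\theta\Delta\|\leq V^{-k}$, and $|\beta\Delta|\leq\lambda V^{-k}<1/2$ by (F1). Hence $\|a\Delta/q\|\leq(1+\lambda)V^{-k}<1/q$. As $(a,q)=1$, it follows that
\begin{equation}\label{space}
q\mid\Delta\qquad\text{and}\qquad|\beta\Delta|\leq V^{-k}.
\end{equation}
Since $w\geq X/(2UV)$ and $u_1,u_2\geq U/2$, the second relation gives $\lambda|u_1-u_2|\leq4^kU$. This proves the claim when $\lambda\geq U$.

When $\lambda<U$ we have $q\geq H^{3/4}$. Put $q'=q/(q,w^k)$ and
$$q''=\frac{q'}{(q',u_1^k)}=\frac q{(q,(wu_1)^k)}\geq H^{1/2}\geq U.$$
By \eqref{space} we have $u_1^k\equiv u_2^k\pmod{q'}$. Each prime dividing $q''$ divides $q'$ to a higher power than it divides $u_1^k$, and so it divides $u_1$ and $u_2$ to the same power. Let $d$ be the part of $u_1$ composed of these primes. Then $u_1/d$ and $u_2/d$ are integers coprime to $q''$ with congruent $k$-th powers modulo $q''$. Given $u_1$, there are thus at most $2k^{\omega(q)}$ choices for $u_2\leq U$, and the claim follows.

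By (F1) and (F2), each value of $u$ has probability $O(U^{-\gamma})$. So the probability that $(w,u)$ is good and $\theta w^ku^k$ lies in a given arc of length $V^{-k}$ is $O(H_0^{-\gamma/10})$.

Take $\delta=\gamma/40$ if $H\leq X$, and $\delta=\gamma/(40k)$ otherwise, and let $\ell=\lceil C_1k\log(1/\delta)\rceil$. Divide $\mathbb R/\Z$ into $\lceil V^k\rceil$ equal arcs. For any trigonometric polynomial $G$ and any arc $\mathfrak a$ one has
$$\sup_{\mathfrak a}|G|^2\leq|\mathfrak a|^{-1}\int_{\mathfrak a}|G|^2+2\int_{\mathfrak a}|GG'|.$$
We apply this to $G=g^\ell$, which has degree at most $\ell V^k$, and sum over the arcs. By Cauchy's inequality, Parseval's identity and Corollary \ref{cor42},
$$\sum_{\mathfrak a}\sup_{\mathfrak a}|g|^{2\ell}\ll V^k\int_0^1|g(\phi)|^{2\ell}\,d\phi\ll V^{k\delta}\leq H^{2\delta}\leq H_0^{\gamma/20}.$$
The good pairs therefore contribute $O(H_0^{-\gamma/20})$ to $\E|g(\theta w^ku^k)|^{2\ell}$. H\"older's inequality and \eqref{bad} now yield
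$$F(\theta)\ll H_0^{-\gamma/(40\ell)}+H^{-\gamma/(5k)}.$$
Finally, $\ell\ll_\alpha k$ when $H\leq X$, and $\ell\ll_\alpha k\log2k$ otherwise.
\end{proof}

\begin{prop}\label{prop52}
There is $C_2=C_2(\alpha)$ such that, for $s\geq C_2k\log2k$ and uniformly for $Q\geq1$,
$$\int_0^1|F(\theta)|^s\,d\theta\ll X^{-k},\qquad\int_{\grm(Q)}|F(\theta)|^s\,d\theta\ll X^{-k}\big(Q^{-1}+X^{-1/2}\big).$$
\end{prop}

\begin{proof}
Take $C_2=C_1+5/c$. On $\grM(X)$, Proposition \ref{prop51} gives $|F(\theta)|^s\ll H(\theta)^{-3}$. The points of $\grM(X)$ with $R\leq H(\theta)\leq2R$ thus contribute $O(R^{-1}X^{-k})$, and we sum over dyadic values of $R$. On $\grm(X)$ we bound $c^{-1}k\log2k$ of the factors by Proposition \ref{prop51}, and apply Corollary \ref{cor42} with $I=\mathcal I$ and $\delta=1/(2k)$ to the others. The contribution is $O(X^{-1}\cdot X^{-k+1/2})$.
\end{proof}

\section{Treatment of the major arcs and proof of Theorem \ref{thm4}}\label{sec6}

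Let $\Sigma_s$ be the set of sums of exactly $s$ $k$-th powers of elements of $\A$, and put $s_*=\lceil C_2k\log2k\rceil$.

\begin{lem}\label{lem61}
For each chain in $\A$ there is $D\in\N$ with the following property. For all large $P$, the set $\Sigma_{s_*}\cap[1,s_*P^k]$ contains an arithmetic progression with span $\gg P^k$ and difference $DB^k$, where $B\leq P^{1-1/(K+1)}$ is a product of multipliers.
\end{lem}

\begin{proof}
Write $s=s_*$, and let
$$R(n)=\int_0^1F(\theta)^se(-n\theta)\,d\theta.$$
This is the probability that $n$ is the sum of $s$ independent copies of $x_{\mathcal I}^k$. It is supported in $[1,sX^k]$, so there is $n_0$ with $R(n_0)\geq1/(sX^k)$.

Let $Q\in\N$ and $D=Q!$, and suppose that $n\equiv n_0\pmod D$ and $|n-n_0|\leq Q^{-2}X^k$. A point $\theta\in\grM(Q)$ lies within $QX^{-k}$ of a fraction whose denominator divides $D$, and therefore $|e(n\theta)-e(n_0\theta)|\leq2\pi/Q$. By Proposition \ref{prop52},
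$$R(n)-R(n_0)\ll X^{-k}\big(Q^{-1}+X^{-1/2}\big),$$
with a constant independent of $Q$ and $P$. Fix $Q$ sufficiently large. Then for large $P$ we have $R(n)>0$ for all such $n$, and so $B^kn\in\Sigma_s$ by (F4). The assertions about size also follow from (F4).
\end{proof}

The difference may still be nearly as large as the span. We remedy this by adding together dilates of one short progression. In view of Lemma \ref{lem22}, the next proposition contains Theorem \ref{thm4}.

\begin{prop}\label{prop62}
Let $0<\rho\leq1/2$ and $t=1+\lceil(K+2)/\rho\rceil$. For each chain in $\A$ there is $D\in\N$ such that, for all large $N$, the set $\Sigma_{ts_*}\cap[1,N]$ contains an arithmetic progression with span $\gg N$ and difference $DB^k\leq N^\rho$, where $B$ is a product of multipliers.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem61} with $P^k=N^\rho$. We obtain a progression $\mathcal P$ with difference $d=DB^k\leq N^\rho$ and with $T\gg N^{\rho/(K+1)}$ terms, where $d(T-1)\gg N^\rho$.

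Fix $g>1$ in $\A$, and let $y_t$ be the largest power of $g^k$ not exceeding $N^{1-\rho}/(ts_*)$. Some power of $g^k$ lies between $N^{\rho/(K+2)}$ and $T$. By the choice of $t$ there are thus powers $1=y_1\leq y_2\leq\dots\leq y_t$ of $g^k$ with $y_{j+1}\leq Ty_j$. An induction on $j$ shows that the sums $y_1i_1+\dots+y_ji_j$ with $0\leq i_1,\dots,i_j<T$ include all integers in $[0,y_jT-1]$. Hence $y_1\mathcal P+\dots+y_t\mathcal P$ contains a progression with difference $d$ and span at least $dy_t(T-1)\gg N$. It lies in $[1,N]$, and it lies in $\Sigma_{ts_*}$ because each dilate $y_j\mathcal P$ lies in $\Sigma_{s_*}$.
\end{proof}

Once the difference has been made bounded, the following lemma finishes the argument.

\begin{lem}\label{lem63}
Let $\A$ be a semigroup with $\A(X)\geq X^\alpha$ for all large $X$, whose elements have greatest common divisor $1$. Let $s$ and $D$ be fixed. Suppose that for all large $N$ the sums of at most $s$ $k$-th powers of elements of $\A$ contain an arithmetic progression in $[1,2N]$ with difference $D$ and span $\gg N$. Then
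$$G_\A(k)\leq s+1+\min\big(D,\Gamma_\A(k)\big).$$
\end{lem}

\begin{proof}
The $k$-th powers of the elements of $\A$ generate the group $\Z/D\Z$. The set of classes containing a sum of at most $j$ of them therefore grows strictly with $j$ until it is everything. So in each class modulo $D$ we may fix a sum $w$ of at most $\min(D,\Gamma_\A(k))$ such powers.

By its growth, $\A$ contains two multiplicatively independent elements. Their logarithms have irrational ratio, so the ratio of consecutive elements of $\A$ tends to $1$. Given a large $n$, take $N=n/4$, and let $z$ be the midpoint of the progression. There is $y\in\A$ with $n-y^k=z+o(n)$. For a suitable choice of $w$, the integer $n-y^k-w$ belongs to the progression.
\end{proof}

\section{Local solubility and proof of the main theorem}\label{sec7}

Under $\mathrm L(h,\Lambda)$, a random residue modulo $q$ is the sum of the entries of a random $h$-tuple from $\A\cup\{0\}$. The tuple is well spread modulo every divisor of $q$, but no single entry need be. We shall use a polynomial to turn two such tuples into one well spread integer. The construction resembles that of algebraic graphs without large complete bipartite subgraphs by Blagojevi\'c, Bukh and Karasev \cite{BBK}.

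\begin{lem}\label{lem71}
Let $h\in\N$ and $t=2h+1$. There are $c_h>0$ and a polynomial $\Phi(\bfy,\bfy')$ in $2h$ variables, with non-negative integer coefficients and no constant term, which has the following property. Suppose that $\bfy_1,\dots,\bfy_t,\bfy_1',\dots,\bfy_t'\in\Z^h$, and that the $t^2$ integers $\Phi(\bfy_i,\bfy_j')$ are congruent to one another modulo $d$. Then there are $i\neq j$ and a divisor $d'\gg_hd^{c_h}$ of $d$ such that
$$\bfy_i\equiv\bfy_j\pmod{d'}\qquad\text{or}\qquad\bfy_i'\equiv\bfy_j'\pmod{d'}.$$
\end{lem}

\begin{proof}
Let $\mathcal V$ be the space of complex polynomials of degree less than $t$ in $\bfy$ and of degree less than $t$ in $\bfy'$. A \emph{grid} consists of $t$ distinct points $\bfy_i\in\mathbb C^h$ and $t$ distinct points $\bfy'_j\in\mathbb C^h$. Products of interpolation polynomials show that, on any grid, the values $\Phi(\bfy_i,\bfy_j')$ of $\Phi\in\mathcal V$ can be prescribed arbitrarily. Hence the polynomials constant on a given grid form a subspace of codimension $t^2-1$. The grids form a variety of dimension $2ht<t^2-1$. So the polynomials which are constant on some grid lie in a proper closed subvariety of $\mathcal V$. Polynomials with positive integer coefficients are Zariski dense in $\mathcal V$. We choose one that is constant on no grid and delete its constant term.

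Now regard the coordinates of the $\bfy_i$ and $\bfy'_j$ as indeterminates, and let $\mathfrak I$ be the ideal generated over $\Z$ by the polynomials $\Phi(\bfy_i,\bfy_j')-\Phi(\bfy_1,\bfy_1')$. Consider the $t(t-1)$ vectors $\bfy_i-\bfy_j$ and $\bfy'_i-\bfy'_j$ with $i<j$, and let $\Pi$ be a product of one coordinate from each. At a complex zero of $\mathfrak I$ one of these vectors vanishes, and hence so does $\Pi$. By the Nullstellensatz there are $C,R\in\N$, depending only on $h$, such that $C\Pi^R\in\mathfrak I$ for every choice of $\Pi$.

At an integer point as in the statement we thus have $d\mid C\Pi^R$ for every $\Pi$. For each of the $t(t-1)$ vectors let $\Delta$ be the greatest common divisor of its coordinates. The greatest common divisor of the numbers $\Pi$ is $\prod\Delta$. Hence $d$ divides $C\prod\Delta^R$, and so it divides $C\prod(\Delta,d)^R$. One of the numbers $(\Delta,d)$ is therefore $\gg_h d^{1/(Rt^2)}$.
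\end{proof}

\begin{prop}\label{prop72}
There are $s_1,\Lambda_1,D\in\N$, depending only on $h$, $\Lambda$ and $k$, with the following property. Let $\A$ be a semigroup satisfying $\mathrm L(h,\Lambda)$, and let $q$ be large. Then there is an integer $n_1$ such that every integer $n\equiv n_1\pmod D$ is congruent modulo $q$ to a number $w\leq q^{\Lambda_1}$ which is a sum of at most $s_1$ $k$-th powers of elements of $\A$.
\end{prop}

\begin{proof}
In this proof implicit constants depend only on $h$ and $k$. For each residue $m$ modulo $q$ choose $a_1,\dots,a_h\in\A\cup\{0\}$, none exceeding $q^\Lambda$, with $a_1+\dots+a_h\equiv m\pmod q$. Take $m$ uniformly at random, and put $\bfy=(a_1^k,\dots,a_h^k)$.

The solutions of $a^k\equiv\xi\pmod{p^\nu}$ lie in at most $k$ classes modulo $p^{\lceil\nu/k\rceil}$. Indeed, on factoring $a^k-\xi$ over $\overline{\mathbb Q}_p$ we see that each solution is within $p$-adic distance $p^{-\nu/k}$ of one of the $k$ roots. So for $d\mid q$, the class of $\bfy$ modulo $d$ confines $m$ to at most $k^{h\omega(d)}$ classes modulo a divisor of $d$ of size at least $d^{1/k}$. Therefore
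\begin{equation}\label{tuple}
\PP\big(\bfy\equiv\boldsymbol\xi\ (\mathrm{mod}\ d)\big)\ll d^{-1/(2k)}\qquad(d\mid q,\ \boldsymbol\xi\in\Z^h).
\end{equation}

Let $\bfy'$, $\bfy_i$ and $\bfy_j'$ be independent copies of $\bfy$, and put $z=\Phi(\bfy,\bfy')$. Let $d\mid q$. Two applications of H\"older's inequality, followed by Lemma \ref{lem71} and \eqref{tuple}, give
\begin{align*}
\PP\big(z\equiv\xi\ (\mathrm{mod}\ d)\big)^{t^2}&\leq\PP\big(\Phi(\bfy_i,\bfy_j')\equiv\xi\ (\mathrm{mod}\ d)\text{ for all }i,j\leq t\big)\\
&\ll\tau(d)d^{-c_h/(2k)}.
\end{align*}
Thus, with $\beta=c_h/(4kt^2)$, each class modulo $d$ contains $z$ with probability at most $d^{-\beta}$, once $d$ is large in terms of $h$ and $k$.

Take $n_*$ and $\sigma$ to be the numbers $n$ and $\sigma$ of Lemma \ref{lem32} for this $\beta$. Let $w$ be the sum of $\lceil3/\sigma\rceil$ independent terms, each a product of $n_*$ independent copies of $z$. Applying Lemma \ref{lem32} with modulus $d$, we find an integer $Q=Q(h,k)\geq3$ such that
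$$|\E\,e(aw/d)|\leq d^{-3}\qquad(d\mid q,\ d>Q,\ (a,d)=1).$$
Every monomial of $\Phi(\bfy,\bfy')$ is either zero or the $k$-th power of an element of $\A$. Multiplying out, we see that $w$ is always a sum of at most $s_1$ such powers and that $w\leq q^{\Lambda_1}$, for suitable $s_1$ and $\Lambda_1$.

Finally, put
$$S(n)=q\,\PP\big(w\equiv n\ (\mathrm{mod}\ q)\big)=\sum_{d\mid q}\ \sum_{\substack{a=1\\(a,d)=1}}^de(-an/d)\,\E\,e(aw/d).$$
Choose $n_1$ with $S(n_1)\geq1$, and let $D=Q!$. When $n\equiv n_1\pmod D$, the terms with $d\leq Q$ in $S(n)$ and $S(n_1)$ agree. Hence $|S(n)-S(n_1)|\leq2\sum_{d>Q}d^{-2}<1$, and so $S(n)>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
As observed in the introduction, it suffices to bound $G_\A(k)$ for a semigroup satisfying $\mathrm L(h,\Lambda)$. That condition implies that the elements of $\A$ have greatest common divisor $1$, and that $(\A(q^\Lambda)+1)^h\geq q$ for large $q$. Thus $\A(X)\geq X^\alpha$ for large $X$, with $\alpha=1/(2h\Lambda)$.

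Take $s_1,\Lambda_1,D$ from Proposition \ref{prop72}, and apply Theorem \ref{thm4} with $\rho=1/(4\Lambda_1)$. We obtain $s=s(h,\Lambda,k)$ and $c_0>0$ such that, for large $N$, the set $\Sigma_s\cap[1,N]$ contains a progression with first term $n_0$, difference $d\leq N^\rho$ and span at least $c_0N$. Let $q$ be a multiple of $d$ in $[N^\rho,2N^\rho]$, so that $q^{\Lambda_1}\leq N^{1/2}$, and let $n_1$ be as in Proposition \ref{prop72}. Suppose that
$$n\equiv n_0+n_1\pmod D,\qquad n_0+N^{1/2}\leq n\leq n_0+c_0N.$$
There is a sum $w\leq N^{1/2}$ of at most $s_1$ $k$-th powers of elements of $\A$ with $w\equiv n-n_0\pmod q$. Then $n-w$ lies in the progression, so $n$ is a sum of at most $s+s_1$ such powers. Lemma \ref{lem63} now gives $G_\A(k)\leq s+s_1+1+D$, and this bound depends only on $h$, $\Lambda$ and $k$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec8}

The argument of Section \ref{sec7} is wasteful in $k$. Under \eqref{cop} we can avoid it by combining two progressions whose differences are almost coprime.

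Apply Proposition \ref{prop62} with $\rho=1/3$ to each of the two chains of Lemma \ref{lem22}. We obtain an integer $s\ll_\alpha k\log2k$, and numbers $D_1$, $D_2$ and $c_0>0$ independent of $N$, such that for large $N$ the set $\Sigma_s\cap[1,N]$ contains the progressions
$$\{n_i+jd_i:\ 0\leq j\leq c_0N/d_i\},\qquad d_i=D_iB_i^k\leq N^{1/3}\qquad(i=1,2).$$
Here $(B_1,B_2)=1$, so $(d_1,d_2)$ divides $D=D_1D_2$.

Let $m$ be a multiple of $D$ with $N^{2/3}\leq m\leq c_0N$. There is an integer $j_2$ with $0\leq j_2<d_1$ and $j_2d_2\equiv m\pmod{d_1}$. Since $j_2d_2\leq N^{2/3}$, we have $m=j_1d_1+j_2d_2$ with $0\leq j_1\leq c_0N/d_1$. Hence $n_1+n_2+m\in\Sigma_{2s}$. So $\Sigma_{2s}\cap[1,2N]$ contains a progression with difference $D$ and span $\gg N$. By \eqref{cop}, no prime divides all the elements of $\A$. Lemma \ref{lem63} therefore yields
$$G_\A(k)\leq2s+1+\min\big(D,\Gamma_\A(k)\big),$$
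which proves both assertions of Theorem \ref{thm3}.\qed

\section{Two examples}\label{sec9}

We first show that density and good distribution alone do not suffice. Sets of the following kind are classical in this context (compare \cite{DES}). Let
$$\A=\{x\geq2:\ \|\sqrt2x^k\|\leq1/\log x\}.$$
By Weyl's inequality and the Erd\H os--Tur\'an inequality there is $\delta=\delta(k)>0$ such that the points $\sqrt2x^k$, with $x\leq X$ in any class modulo $q\leq X^\delta$, have discrepancy $O(X^{-\delta})$ modulo $1$. It follows that each class modulo $q\leq X^{\delta/2}$ contains $(2+o(1))X/(q\log X)$ elements of $\A\cap[1,X]$.

On the other hand, the points $\sqrt2x^k$ with $x\in\A$, together with $0$, form a countable compact subset of $\mathbb R/\Z$. The sums of $s$ of them again form a countable compact set, which must miss some arc. The integers $n$ for which $\sqrt2n$ lies in that arc have positive density, and none is a sum of at most $s$ $k$-th powers of elements of $\A$. Hence $G_\A(k)=\infty$.

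We next show that the bound on the summands in $\mathrm L(h,\Lambda)$ is needed, even for semigroups of nearly full growth. For $L\in\N$ let
$$\cS=\{2^im:\ i\geq0,\ 1\leq m\leq2^{Li}\}.$$
This is a semigroup with $\cS(X)\gg X^{L/(L+1)}$. Choose a sequence which meets every residue class to every modulus, and which has $O(\log\log X)$ terms up to $X$. Together with $1$ it generates a semigroup $\mathcal R$ with $\mathcal R(X)=X^{o(1)}$. Then $\A=\mathcal R\cS$ is a semigroup with $\A(X)\gg X^{L/(L+1)}$ which meets every residue class.

Fix $s$, let $j$ be large, and put $j_\nu=(2s(L+1))^\nu j$ and $N=2^{j_{s+1}}$. Suppose that $n\leq N$ is a sum of at most $s$ terms $r_iy_i$ with $r_i\in\mathcal R$ and $y_i\in\cS$. For some $\nu$ with $0\leq\nu\leq s$, none of the $y_i$ has $2$-adic valuation in $[j_\nu,j_{\nu+1})$. Each $y_i$ is then either divisible by $2^{j_{\nu+1}}$ or at most $2^{(L+1)j_\nu}$. Consequently $n$ lies in one of at most
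$$\big(1+\mathcal R(N)2^{(L+1)j_\nu}\big)^s=N^{o(1)}2^{j_{\nu+1}/2}$$
classes modulo $2^{j_{\nu+1}}$. The number of such $n\leq N$ is thus at most $N^{1+o(1)}2^{-j/2}$, which is $o(N)$ as $j\to\infty$. So $\A$ is not a basis.

\begin{thebibliography}{99}

\bibitem{BB} K. D. Biggs and J. Brandes, \emph{A minimalist version of the circle method and Diophantine problems over thin sets}, arXiv:2304.07891.

\bibitem{BBK} P. V. M. Blagojevi\'c, B. Bukh and R. Karasev, \emph{Tur\'an numbers for $K_{s,t}$-free graphs: topological obstructions and algebraic constructions}, Israel J. Math. \textbf{197} (2013), 199--214.

\bibitem{Bou} J. Bourgain, \emph{The sum-product theorem in $\mathbb Z_q$ with $q$ arbitrary}, J. Anal. Math. \textbf{106} (2008), 1--93.

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

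\bibitem{BW} J. Br\"udern and T. D. Wooley, \emph{On Waring's problem for larger powers}, J. Reine Angew. Math. \textbf{805} (2023), 115--142.

\bibitem{CD} S. Chow and R. Dietmann, \emph{A linear bound in Waring's problem}, arXiv:2611.29821.

\bibitem{Dav} M. Davidson, \emph{Linear bounds and restricted moments in Waring's problem}, arXiv:2611.38306.

\bibitem{DES} J.-M. Deshouillers, P. Erd\H os and A. S\'ark\"ozy, \emph{On additive bases}, Acta Arith. \textbf{30} (1976), 121--132.

\bibitem{DF} J.-M. Deshouillers and \'E. Fouvry, \emph{On additive bases (II)}, J. London Math. Soc. (2) \textbf{14} (1976), 413--422.

\bibitem{DS} S. Drappeau and X. Shao, \emph{Weyl sums, mean value estimates, and Waring's problem with friable numbers}, Acta Arith. \textbf{176} (2016), 249--299.

\bibitem{EF} M. Einsiedler and A. Fish, \emph{Rigidity of measures invariant under the action of a multiplicative semigroup of polynomial growth on $\mathbb T$}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 151--157.

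\bibitem{Gre} B. Green, \emph{Waring's problem with restricted digits}, arXiv:2309.09383.

\bibitem{Hil} D. Hilbert, \emph{Beweis f\"ur die Darstellbarkeit der ganzen Zahlen durch eine feste Anzahl $n$-ter Potenzen (Waringsches Problem)}, Math. Ann. \textbf{67} (1909), 281--300.

\bibitem{Pli} J. Pliego, \emph{Uniform bounds in Waring's problem over some diagonal forms}, arXiv:2010.14567.

\bibitem{Vau2} R. C. Vaughan, \emph{A new iterative method in Waring's problem}, Acta Math. \textbf{162} (1989), 1--71.

\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood method}, second edition, Cambridge University Press, Cambridge, 1997.

\bibitem{Vu} V. H. Vu, \emph{On a refinement of Waring's problem}, Duke Math. J. \textbf{105} (2000), 107--134.

\bibitem{Woo1} T. D. Wooley, \emph{Large improvements in Waring's problem}, Ann. of Math. (2) \textbf{135} (1992), 131--164.

\bibitem{Woo2} T. D. Wooley, \emph{On Vu's thin basis theorem in Waring's problem}, Duke Math. J. \textbf{120} (2003), 1--34.

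\end{thebibliography}
\end{document}
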